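# Global structure and tricriticality of symmetry breaking in competing single-well linear-nonlinear potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonically trapped soliton leaves the center of the trap when the self-attraction is sufficiently stronger at the periphery. Zezyulin *et al.* concluded, from numerics and a narrow-soliton approximation, that this happens through a direct pitchfork if the nonlinearity profile is bounded, and through an inverted one if it is unbounded. We treat their model rigorously. For every trap strength and modulation depth, the nodeless states that can be stable form exactly one pitchfork, with no secondary bifurcations and no folds in the chemical potential. Its type with respect to the norm is not decided by boundedness. In a strong trap, the bounded profile $1+A\tanh^2x$ gives an inverted bifurcation and a first-order transition of the ground state for all $A>4/3$, while the unbounded profiles $(1+Ax^2)^\gamma$ with $\gamma<1/2$ give a direct bifurcation. In a weak trap the bounded profile always gives a direct bifurcation, at a critical norm proportional to $\omega^{2/5}$. Hence a tricritical trap strength exists for each $A>4/3$.

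## I. Introduction

Self-attraction can make the ground state of a symmetric waveguide or condensate asymmetric. The rigorous theory of this spontaneous symmetry breaking (SSB) mostly concerns double-well potentials with a uniform nonlinearity. Delta-shaped wells were treated in Ref. [1], and distant wells in Ref. [2]. Kirr, Kevrekidis and Pelinovsky [3] proved, away from these limits, that the symmetric branch reaches a bifurcation point (see also Ref. [4]). In Ref. [3], the pitchfork structure rests on a transversality assumption, and the absence of further bifurcations is a numerical observation. Changes between direct and inverted SSB are known for double wells [5,6].

A nonlinearity that grows away from the center can also break symmetry, as in the Hénon equation [7]. Narrow solitons in combined linear and nonlinear potentials have been constructed and tested for stability in the semiclassical limit [8–10]. Zezyulin, Lebedev, Alfimov and Malomed [11] found SSB in a harmonic trap competing with a single-well nonlinear pseudopotential. They reported two scenarios, and associated the direct one with bounded pseudopotentials and the inverted one with unbounded pseudopotentials.

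This work has two aims. The first is to establish the global bifurcation diagram of that model for all parameter values, without assuming transversality. The second is to show that the association with boundedness fails in both directions, and to find the criterion that replaces it in strong traps.

We use the generalized Pohozaev function, and the comparison of its values on two solutions, known from uniqueness theory [12,13]. We also use continuation of solutions of Morse index one, as in Refs. [3,14], and the reduction method of Refs. [9,15]. The main new ingredient is a monotonicity lemma for states in a modulated nonlinearity, proved by matching two Pohozaev weights.

Section II introduces the model, Sec. III states the results, and Sec. IV proves them. Open questions are listed in Sec. V.

## II. The model

The Gross-Pitaevskii equation of Ref. [11] is
$$i\Psi_t=-\Psi_{xx}+bx^2\Psi-P(x)|\Psi|^2\Psi,\qquad b=\omega^2/2 .\tag{1}$$
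We take $A>0$ and one of the profiles
$$P=1+A\tanh^2x,\tag{2}$$
$$P=(1+Ax^2)^\gamma,\qquad 0<\gamma\le1 .\tag{3}$$
Reference [11] studied profile (2), and profile (3) with $\gamma=1$.

Let $\lambda=-\mu$, where $\mu$ is the chemical potential. A *nodeless state* $\Psi=e^{i\lambda t}u(x)$ is given by a positive solution of
$$u''=Uu-Pu^3,\qquad U=\lambda+bx^2,\tag{4}$$
in the energy space $\int(u'^2+x^2u^2)\,dx<\infty$. Integration against the Gaussian ground state of the trap shows that $\lambda>\lambda_0=-\sqrt b$. The norm, center of mass and energy are
$$N=\int u^2dx,\quad X_c=\frac1N\int xu^2dx,\quad H=\int\Big(u'^2+bx^2u^2-\tfrac12Pu^4\Big)dx .$$

The operator
$$L=-\partial_x^2+U-3Pu^2$$
has a negative eigenvalue, because $Lu=-2Pu^3$. We call a nodeless state *fundamental* if $L$ has exactly one negative eigenvalue, and *degenerate* if $\ker L\ne0$. Every *ground state*, that is, every minimizer of $H$ at fixed $N$, is fundamental up to a phase.

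We use the Vakhitov-Kolokolov criterion in its rigorous form [16]:

- A nondegenerate fundamental state with $dN/d\lambda>0$ is *stable*: it is a strict local minimum of $H$ at fixed $N$, up to the phase, and has no exponentially growing linear modes.
- A nondegenerate fundamental state with $dN/d\lambda<0$ is *unstable*: it has such a mode. The same holds for every nodeless state that is not fundamental.

## III. Main results

The first theorem involves no small parameter.

**Theorem 1.** *For profiles (2) and (3), and all $A,\omega>0$, there is a finite $\lambda_{\rm cr}>\lambda_0$ with the following properties.*

*(a) For $\lambda_0<\lambda\le\lambda_{\rm cr}$ there is exactly one fundamental state. It is even, has $dN/d\lambda>0$, and is stable for $\lambda<\lambda_{\rm cr}$.*

*(b) For $\lambda>\lambda_{\rm cr}$ there are exactly two fundamental states. They are mirror images with $X_c\neq0$, are nondegenerate, and depend smoothly on $\lambda$. All even nodeless states are then unstable.*

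*(c) The branches meet in a pitchfork on which $\lambda-\lambda_{\rm cr}\sim CX_c^2$, with $C>0$.*

*(d) Along the asymmetric branch, $N\ge2\sqrt\lambda/(1+A)$ for profile (2) when $\lambda>0$, and $N=O(\lambda^{1/2-\gamma})$ for profile (3) as $\lambda\to\infty$.*

Thus there is only one scenario in terms of the chemical potential. To distinguish scenarios in terms of the norm, let $N_{\rm cr}$ be the norm at $\lambda_{\rm cr}$, and let $D$ be the limit of $dN/d\lambda$ along the asymmetric branch as $\lambda\downarrow\lambda_{\rm cr}$. The bifurcation is *direct* if $D>0$, *inverted* if $D<0$, and *tricritical* if $D=0$.

**Theorem 2.** *(a) Fix the profile and $R>0$. For large $\omega$, the initial part of the asymmetric branches is parametrized by $X=X_c+o(1)\in[-R,R]$. As $\omega\to\infty$,*
$$\frac{N^2}{\omega^2}\to\frac{24}{G(X)},\qquad G(X)=\frac{P(X)P'(X)}{X}=\frac{d(P^2)}{d(X^2)},\tag{5}$$
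*together with all derivatives in $X$. For all sufficiently large $\omega$, the scenario is as follows.*

| Profile | Bifurcation | Asymmetric states with $0<X\le R$ |
|---|---|---|
| (2), $A<4/3$ | direct | stable |
| (2), $A>4/3$ | inverted | unstable up to a single minimum of $N$, then stable (for $R$ large enough) |
| (3), $\gamma<1/2$ | direct | stable |
| (3), $\gamma>1/2$ | inverted | unstable |

*(b) For profile (2) with any fixed $A>0$, the bifurcation is direct for all sufficiently small $\omega$, and*
$$N_{\rm cr}\sim4\left[\frac{\omega^2}{4A(1+A)^4}\right]^{1/5}\qquad(\omega\to0).\tag{6}$$

*(c) For profile (2) and every $A>4/3$, the bifurcation is tricritical at some $\omega>0$.*

Equation (5) justifies the narrow-soliton equilibrium condition of Ref. [11], including the value $N_{\rm cr}=2\omega\sqrt{3/A}$, as a strong-trap limit. For profile (2), that condition was examined in Ref. [11] at $N>N_{\rm cr}$. When $A>4/3$ it also has roots at $N<N_{\rm cr}$. The scenario in a strong trap is therefore set by the convexity of $P^2$ as a function of $x^2$ at the center. The direct bifurcation computed in Ref. [11] at $A=2$, $\omega=\sqrt2$ is compatible with Theorem 2, but it must become inverted when the trap is tightened enough.

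**Theorem 3.** *For profile (2) and all $A,\omega>0$ there is $N_g\in(0,N_{\rm cr}]$ such that the ground state is even and unique up to a phase for $N<N_g$, and all ground states are asymmetric for $N>N_g$. If $D<0$, then $|X_c|$ jumps at $N_g$. Moreover,*
$$\lim_{\omega\to\infty}\frac{N_g^2}{\omega^2}=24\inf_{X>0}\frac{X^2}{P(X)^2-1}.\tag{7}$$
*For large $\omega$, the transition is continuous with $N_g=N_{\rm cr}$ if $A<4/3$, and discontinuous with $N_g<N_{\rm cr}$ if $A>4/3$.*

## IV. The analytical approach

Decaying solutions of Eq. (4), and of $L\varphi=0$, have the usual oscillator tails. They behave as a constant times $|x|^{-1/2-\lambda/(2\sqrt b)}e^{-\sqrt b\,x^2/2}$, with logarithmic derivative asymptotic to $-\sqrt b\,x$. This justifies the omission of boundary terms at infinity below.

### A. The Pohozaev function

For an even weight $f>0$, put $a_f=-f'/f$. For a positive solution $u$ of Eq. (4), put $p=u'/u$ and
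$$Z_f[u]=p^2+a_fp+\tfrac12(a_f^2-a_f')-U+\tfrac12Pu^2 .$$
Differentiation gives, wherever $f'\neq 0$,
$$(fu^2Z_f)'=fu^2\Big[2a_f(\lambda-\Lambda_f)+\tfrac12(P'-3a_fP)u^2\Big],\tag{8}$$
$$\Lambda_f=b\Big(\frac{x}{a_f}-x^2\Big)+\frac{f'''}{4f'} .$$

The weight $f=P^{-1/3}$ removes the last term of Eq. (8). For this weight we omit the subscript, so that
$$a=\frac{P'}{3P},\qquad \Lambda=b\ell+\kappa,\qquad \ell=\frac xa-x^2,$$
$$\kappa=\frac{P'''}{4P'}-\frac{P''}{P}+\frac79\Big(\frac{P'}P\Big)^2 .$$
We also put $M=\ell+x^2/2$.

The function $\Lambda$ need not be monotone: for $\gamma=1$ and small $b$, the difference $\Lambda-\lambda$ can change sign three times on $x>0$. The following weaker property suffices.

**Lemma 1.** *For $x>0$ one has $\ell>0$ and $\ell'\ge x$. Also $\Lambda\to\infty$ as $x\to\infty$, and $\Lambda(x)\ge bM(x)$ at every $x>0$ where $\Lambda'(x)\le0$.*

*Proof.* For profiles (2) and (3), respectively,
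$$\frac xa=\frac{3}{2A}\,x\coth x\cosh^2x+\frac34x\sinh2x,\qquad \frac xa=\frac{3(1+Ax^2)}{2\gamma A}.$$
This gives the claims about $\ell$. The formulas below show that $\kappa$ is bounded, so $\Lambda\to\infty$. It remains to prove that
$$-x\kappa'\le2\kappa\quad\text{wherever }\kappa'<0 .\tag{9}$$
Indeed, $\Lambda'\le0$ then implies $bx^2\le-x\kappa'\le2\kappa$, which gives $\Lambda\ge bM$.

For profile (3), with $\xi=Ax^2$,
$$\kappa=\frac{A(\gamma+3)}{18}\,\frac{(2\gamma+3)\xi-9}{(1+\xi)^2}.$$
Here $\kappa$ increases where $\kappa\le0$, and $x^2\kappa$ increases where $\kappa>0$. This proves (9).

For profile (2), put $\alpha=(1+A)/P-1>0$. Then $\tanh^2x=(1-\alpha/A)/(1+\alpha)$, $\alpha'=-2\alpha(1+\alpha)\tanh x$, and
$$\kappa=1+\alpha+\frac{\alpha^2}{9(1+\alpha)}-\frac{\alpha\rho}{A},\qquad \rho=3(1+\alpha)+\frac{\alpha^2}{9(1+\alpha)} .$$
Since $\rho$ increases with $\alpha$,
$$\kappa_\alpha\le\frac{10}9,\qquad \kappa-\alpha\kappa_\alpha=1-\frac{\alpha^2}{9(1+\alpha)^2}+\frac{\alpha^2\rho_\alpha}{A}\ge\frac89 .$$
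Also $1+\alpha\le\coth^2x$, so $\alpha(x\coth x-1)\le x^2/(3\sinh^2x)\le1/3$. Where $\kappa'<0$ we have $\kappa_\alpha>0$, and therefore
$$-x\kappa'\le2\alpha\kappa_\alpha\,x\coth x\le2\alpha\kappa_\alpha+\tfrac{20}{27}<2\kappa .\qquad\square$$

### B. A monotonicity lemma

Let $u$ be a fundamental state. We define functions $v,\delta,\Delta,\Theta$ in two cases.

*Asymmetric case.* Let $v(x)=u(-x)$. The odd function $u-v$ solves a linear second-order equation, so its zeros are simple. Moreover,
$$L(u-v)=-P(u-v)^2(2u+v).$$
Each component of the set $\{u>v\}$ thus supports a negative direction of $L$, and there can be only one component. After a reflection, $u>v$ on all of $x>0$. In particular, $X_c\ne0$. Put
$$q=\frac uv,\quad \delta=\frac{q'}q,\quad \Delta=u^2-v^2,\quad \Theta=\frac{u^2+v^2+2\delta^2/P}{uv}.$$

*Even case.* Let $v=u$, and let $h$ solve $L(uh)=0$ with $h(+\infty)=1$, that is,
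$$(u^2h')'+2Pu^4h=0 .$$
Since $L\ge0$ on odd functions, Sturm's theorem gives $h>0$ on $x>0$. Put
$$\delta=h',\qquad\Delta=2u^2h,\qquad\Theta=h^2+\frac{2h'^2}{Pu^2}.$$

In both cases $\Delta>0$ for $x>0$, and
$$uv\,\delta=\int_x^\infty Puv\,\Delta\,dx'>0\qquad(x\ge0).\tag{10}$$
Define
$$\sigma=\frac{(uv)'}{uv},\qquad Y_f=\delta(\sigma+a_f)+\tfrac12P\Delta .$$
Then $Y_f(0)\ge0$, because $\sigma(0)=a_f(0)=0$. Equation (10) gives $\delta'=-P\Delta-\sigma\delta$, from which
$$\Theta'=-\frac{6\delta\,Y}{Puv}.\tag{11}$$
We also have
$$(fu^2Y_f)'=fu^2\Big[-2\delta Z_f[v]+\tfrac12(P'-3a_fP)\Delta\Big].\tag{12}$$
In the asymmetric case, Eq. (12) follows from Eq. (8) and the relation $fu^2Y_f=fu^2Z_f[u]-q^2fv^2Z_f[v]$. In the even case it is the linearization of the same identity in the direction $uh$.

**Lemma 2.** *For every fundamental state, $Y>0$ on $x>0$. Hence $\Theta$ is strictly decreasing there.*

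*Proof.* Write $Z=Z[v]$ and $f=P^{-1/3}$. Let $x_+$ be the largest positive root of $\Lambda=\lambda$, or $0$ if there is none. On $x>x_+$, Eq. (8) shows that $fv^2Z$ decreases to zero, so $Z>0$. By Eq. (12), $fu^2Y$ also decreases to zero, so $Y>0$ on $x\ge x_+$.

Suppose that $Y$ has a positive zero, and let $x_0<x_+$ be the largest one. Then $Y'(x_0)\ge0$, so $Z(x_0)\le0$. Let $x_1$ be the largest point of $(0,x_0]$ with $\Lambda\ge\lambda$, or $0$ if there is none.

On $(x_1,x_0)$ we have $\Lambda<\lambda$. Integrating Eqs. (8) and (12) backward from $x_0$ gives
$$Z(x_1)\le0,\qquad Y(x_1)\le0,$$
with strict inequalities if $x_1<x_0$. Since $Y(0)\ge0$, it follows that $x_1>0$.

Now $\Lambda(x_1)\ge\lambda=\Lambda(x_+)$, so $\Lambda$ attains its minimum over $[x_1,x_+]$ at some $x_2>x_1$. At that point $\Lambda'\le0$ and $\Lambda\le\lambda$. Lemma 1 gives
$$\lambda\ge bM(x_2)>bM_1,\qquad M_1=M(x_1).\tag{13}$$

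On $[0,x_1]$ we switch to the weight $g=(2M_1+x^2)^{-1}$. We have
$$x/a_g=M_1+x^2/2,\qquad x/a=M(x)+x^2/2 .$$
Hence $a_g<a$ on $(0,x_1)$, with equality at $x_1$. It follows that $a_g'(x_1)\ge a'(x_1)$, and so
$$Z_g[v](x_1)\le Z(x_1)\le0,\qquad Y_g(x_1)=Y(x_1)\le0 .$$

On $(0,x_1)$ we have $P'-3a_gP>0$. By (13) and the inequality $2M_1>x_1^2$, we also have
$$\Lambda_g=b\Big(M_1-\frac{x^2}2\Big)-\frac{3(2M_1-x^2)}{(2M_1+x^2)^2}<\lambda .$$
Equation (8) now shows that $gv^2Z_g[v]$ increases on $(0,x_1)$, so it is negative there. By Eq. (12), $gu^2Y_g$ is then strictly increasing. This gives $Y_g(0)<0$, a contradiction. $\square$

### C. Asymmetric states

**Lemma 3.** *Every asymmetric fundamental state is nondegenerate.*

*Proof.* Suppose that $L\varphi=0$. Then $\varphi$ is the second eigenfunction and has exactly one zero $x_0$. Take $\varphi>0$ for $x>x_0$, and put $\psi(x)=-\varphi(-x)$.

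Both functions are positive for $x>|x_0|$, where
$$(\varphi'\psi-\varphi\psi')'=-3P\Delta\,\varphi\psi<0 .$$
The Wronskian vanishes at infinity, so it is positive for $x\ge|x_0|$. If $x_0\le0$, its value at $|x_0|$ would be $-\varphi\psi'\le0$. Hence $x_0>0$, and $\varphi/\psi$ increases on $x>x_0$.

The function $\Gamma=P(u^3\varphi-v^3\psi)$ is negative on $(0,x_0]$. Beyond $x_0$ the ratio $q^3\varphi/\psi$ is strictly increasing, so $\Gamma$ has at most one zero on $x>0$.

Direct substitution gives
$$Lu=-2Pu^3,\qquad L(u^2/v)=-Pu^3\Theta .$$
We integrate both identities against $\varphi$. Since $\Theta$ is even,
$$\int_0^\infty\Gamma\,dx=\int_0^\infty\Gamma\Theta\,dx=0 .$$
The first relation forces $\Gamma$ to change sign at some $\bar x$. By Lemma 2, $\Gamma\,[\Theta-\Theta(\bar x)]<0$ for $x\ne\bar x$. Its integral must vanish, which is a contradiction. $\square$

### D. Symmetric states and the pitchfork

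At an even fundamental state the second eigenfunction of $L$ is odd, so $L$ is invertible on even functions. The state therefore lies on a smooth local branch of even solutions.

**Lemma 4.** *At every even fundamental state, $dN/d\lambda>0$ along the even branch.*

*Proof.* Put $m=\int_x^\infty u^2h\,dx'$ and $n=m/h'$. By Lemma 2,
$$(P^{-1/3}h')'=-P^{-1/3}(Y+Pu^2h)<-P^{2/3}u^2h .$$
Integrating from $x$ to infinity, and using that $P$ increases, we get $h'>Pm$. Thus $0<Pn<1$.

Write $\partial_\lambda u=uk$. The equation $L(uk)=-u$ reads
$$(u^2k')'+2Pu^4k=u^2,$$
with $k'(0)=0$ and $k'=O(1/x)$ at infinity. Its Wronskian with $h$ is $u^2(kh'-k'h)=m$, and hence $(k'/h')'=(1-2Pn)/h'$. These two relations give
$$u^2k=2n(1-Pn)-(nk')' .$$
Therefore
$$\frac{dN}{d\lambda}=8\int_0^\infty n(1-Pn)\,dx>0 .\qquad\square$$

Now let $u$ be a degenerate fundamental state, at $\lambda=\lambda_*$. By Lemma 3 it is even, and $\ker L$ is spanned by the odd function $\varphi=uh$. Define the operator $B$ by $L(uF)=Pu^3BF$, that is,
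$$BF=-\frac{(u^2F')'}{Pu^4}-2F .$$
It is symmetric with respect to the weight $Pu^4$, and
$$B1=-2,\quad Bh=0,\quad Bh^2=3h^2-\Theta,\quad Bh^3=7h^3-3h\Theta .\tag{14}$$
Let $uK$ be the even decaying solution of $L(uK)=3Pu\varphi^2$, so that $BK=3h^2$.

Nearby solutions have the form $u+s\varphi+s^2uK+(\lambda-\lambda_*)\partial_\lambda u+\cdots$. Projection of Eq. (4) onto $\varphi$ gives the bifurcation equation
$$s\big[T(\lambda-\lambda_*)-Qs^2+O\big(s^4+(\lambda-\lambda_*)^2\big)\big]=0,\tag{15}$$
where
$$T=\int\varphi^2(1-6Pu\,\partial_\lambda u)\,dx=\int u^2(h^2+2K)\,dx,$$
$$Q=\int Pu^4(h^4+6h^2K)\,dx .$$

**Lemma 5.** *$T<0$ and $Q<0$.*

*Proof.* Let $F$ and $S$ be bounded even functions with $BF=S$. The Wronskian of $F$ with $h$, together with Eq. (10), gives
$$\Big(\frac{F'}{h'}\Big)'=\frac{2P}{h'^2}\int_x^\infty (Pu^4h)(x')\,[S(x')-S(x)]\,dx' .$$
Since $F'(0)=0$, strict monotonicity of $S$ on $x>0$ passes to $F$. We apply this to $BK=3h^2$, and to $B(K-h^2)=\Theta$ using Lemma 2. The result is
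$$0<K'<2hh'\qquad(x>0).\tag{16}$$

The equation $BK=3h^2$ and the definition of $Y$ give
$$u^2(h^2+2K)=-\Big(\frac{K'}P\Big)'-\frac{(Y+2ah')K'}{Ph'}-\frac{u^2h\,(2hh'-K')}{h'} .$$
On $x>0$ the first term on the right integrates to zero, and the other two are negative. Hence $T<0$.

Write $\langle F\rangle=\int Pu^4F\,dx$. The symmetry of $B$ and Eq. (14) give
$$\langle3h^2+2K\rangle=0,\qquad 7\langle h^4\rangle=3\langle h^2\Theta\rangle,\qquad \langle K(3h^2-\Theta)\rangle=3\langle h^4\rangle .$$
It follows that $Q=\langle(3h^2+2K)\Theta\rangle$. The first factor has zero mean and strictly increases with $|x|$, while $\Theta$ strictly decreases with $|x|$. Hence $Q<0$. $\square$

By the Crandall-Rabinowitz theorems on bifurcation and exchange of stability at a simple eigenvalue [17], the nearby solutions form exactly two curves.

- On the even curve, the second eigenvalue of $L$ is $T(\lambda-\lambda_*)/\|\varphi\|^2$ to leading order.
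- On the asymmetric curve, $\lambda-\lambda_*\sim(Q/T)s^2$, and that eigenvalue is $-2Qs^2/\|\varphi\|^2>0$ to leading order.

These solutions remain positive, since zero remains the lowest eigenvalue of $-\partial_x^2+U-Pu^2$. So, near a degenerate point, the fundamental states consist of one even arc with $\lambda\le\lambda_*$ and two asymmetric arcs with $\lambda>\lambda_*$. Since $\int xu\varphi\,dx>0$, the center of mass is proportional to $s$ to leading order. Expanding the norm gives
$$D=\Big(\frac{dN}{d\lambda}\Big)_{\rm even}+\frac{T^2}{Q}.\tag{17}$$

### E. Global continuation: proof of Theorem 1

*Compactness.* Let $\lambda$ vary in a bounded interval. Multiplying Eq. (4) by $\zeta^4$, where $\zeta$ is a cutoff function, gives $\int u^3\zeta^4dx\le C\int u\zeta^2dx$. By Hölder's inequality, $u^3$ and $u''$ are locally bounded in $L^1$. So $u$ is locally bounded. The Riccati equation $p'=-p^2+O(1)$ then bounds $p$ locally, because a large value of $|p|$ would blow up nearby.

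To control the tails, put $f=P^{-1/3}\le1$ and
$$r=f(p+a/2),\qquad W=f^2(U+a'/2-a^2/4).$$
Then $W\to\infty$ as $x\to\infty$, and
$$fr'=-f^2\big(Z+\tfrac12Pu^2\big)=r^2-W-2f^2Z .$$
Beyond a fixed point we have $\Lambda>\lambda$, so $Z>0$ by Eq. (8). There $r$ decreases from a bounded value, and $fr'<r^2-W$. Hence $r\le-1$, and so $p\le-1$, beyond another fixed point.

The same argument applies at $-\infty$. All nodeless states therefore obey a uniform bound $u\le Ce^{-|x|}$, and they form a precompact set in the energy space.

*The starting branch.* Zero is an isolated solution for $\lambda>\lambda_0$, and it is the only nonnegative solution at $\lambda_0$. So all nodeless states tend to zero as $\lambda\downarrow\lambda_0$. Bifurcation from the simple lowest eigenvalue of the trap [17] gives exactly one such state for $\lambda$ near $\lambda_0$. It is even, fundamental and nondegenerate.

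*Counting.* The fundamental states form a compact set over each compact interval in $(\lambda_0,\infty)$. Near a nondegenerate state this set is a graph over $\lambda$. Near a degenerate state it is the fork found in Sec. IV D. Hence every fundamental state can be continued in decreasing $\lambda$ down to the starting branch.

In increasing $\lambda$, the starting branch remains even and unique up to its first degenerate point $\lambda_{\rm cr}$, where it splits into two asymmetric arcs. These cannot reach an even nondegenerate state, near which all solutions are even. They cannot reach a degenerate state either, because the fundamental states approaching one from below are even. So they continue for all larger $\lambda$, and there are no other fundamental states.

*Finiteness of $\lambda_{\rm cr}$.* Consider
$$I(\lambda)=\min_w\frac{\big[\int(w'^2+Uw^2)dx\big]^2}{\int Pw^4dx}.$$
The minimum is attained, because $P\le C(1+x^2)$ and $\sup_{|x|>R}w^2=O(1/R)$ on bounded sets of the energy space. A multiple of the minimizer is a fundamental state with $\int Pu^4dx=I$, and $\lambda N\le I$. The trial function $\operatorname{sech}[\sqrt\lambda(x-2)]$ gives
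$$I\le\big[\tfrac{16}3+o(1)\big]\lambda^{3/2}/P(2)\qquad(\lambda\to\infty).\tag{18}$$

Suppose that this state is even. Then $L\ge0$ on the odd function $u\max(-1,\min(x,1))$, which gives $2\int_{|x|>1}Pu^4dx\le N\le I/\lambda$. We combine this with the sharp Sobolev inequality
$$\Big[\int(u'^2+\lambda u^2)dx\Big]^2\ge\frac{16}3\lambda^{3/2}\int u^4dx$$
to obtain
$$\Big(1-\frac1{2\lambda}\Big)I\le P(1)\int u^4dx\le\frac3{16}P(1)\lambda^{-3/2}I^2 .$$
Since $P(1)<P(2)$, this contradicts (18) for large $\lambda$. So $\lambda_{\rm cr}<\infty$. With Lemmas 3–5, this proves parts (a)–(c).

*Part (d).* For profile (2), the inequality $\max u^2\le\|u\|\|u'\|$ gives
$$2\sqrt\lambda\,\|u\|\|u'\|\le\int(u'^2+\lambda u^2)dx\le\int Pu^4dx\le(1+A)N\|u\|\|u'\| .$$
For profile (3), part (b) shows that both asymmetric states attain $I$. The trial function $\operatorname{sech}[\sqrt\lambda(x-\sqrt\lambda)]$ gives $\lambda N\le I=O(\lambda^{3/2-\gamma})$. $\square$

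### F. Strong and weak traps: proof of Theorem 2

In each limit, Eq. (4) becomes the Euler-Lagrange equation of a functional $J(w)$ with an approximate solution $z$. The parameters $\nu>0$ and $X$ range over compact sets.

For the *strong trap*, put $\varepsilon=b^{-1/2}$, $\lambda=\nu/\varepsilon^2$, $x=X+\varepsilon y$ and $u=w/\varepsilon$. Then
$$J=\int\Big[\tfrac12w_y^2+\tfrac12\big(\nu+(X+\varepsilon y)^2\big)w^2-\tfrac14P(X+\varepsilon y)w^4\Big]dy,$$
$$z=\sqrt{2c/P(X)}\,\operatorname{sech}(\sqrt c\,y),\qquad c=\nu+X^2 .$$

For the *weak trap*, put $\varepsilon=b^{1/5}$, $\lambda=\varepsilon^2\nu^2$, $y=\varepsilon\nu x$, $u=\varepsilon\nu w/\sqrt{1+A}$ and $A_1=A/(1+A)$. Then
$$J=\int\Big[\tfrac12w_y^2+\tfrac12\Big(1+\frac{\varepsilon y^2}{\nu^4}\Big)w^2-\tfrac14\Big(1-A_1\operatorname{sech}^2\frac y{\varepsilon\nu}\Big)w^4\Big]dy,$$
$$z=\sqrt2\operatorname{sech}(y-X).$$

*Reduction.* We use the squared norm $\int[w_y^2+(1+\beta y^2)w^2]dy$, with $\beta=\varepsilon^2$ in the first case and $\beta=\varepsilon$ in the second. Three facts hold uniformly for small $\varepsilon$.

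1. Every derivative of $J$ in $(w,\nu,X)$ is bounded on bounded sets. This uses only that the norm controls $\max|w|$, and that $P$ and its derivatives are $O(1+x^2)$.
2. The residual $J'(z)$ and all its $(\nu,X)$ derivatives are $O(\varepsilon)$ in the dual norm. In the weak trap, this uses that $\operatorname{sech}^2(y/\varepsilon\nu)$ and its $\nu$ derivatives are $O(\varepsilon)$ in $L^1$.
3. On the subspace $\int\eta z_y\,dy=0$, the Hessian $J''(z)$ has a bounded inverse and exactly one negative direction. Indeed, it is a uniformly coercive form minus a localized potential. By weak compactness, its negative and nearly null directions converge to those of the free-soliton Hessian, which has one negative eigenvalue and kernel spanned by $z_y$.

The implicit function theorem gives a unique small $\eta$ in that subspace such that $J'(z+\eta)$ is a multiple of $z_y$. Together with all $(\nu,X)$ derivatives,
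$$\eta=O(\varepsilon),\qquad \Phi(\nu,X):=J(z+\eta)=J(z)+O(\varepsilon^2).$$
By reflection symmetry, $\Phi$ is even in $X$.

At fixed $\nu$, regard $z+\eta$ as a curve of functions of $x$, parametrized by $X$. Its tangent is proportional to $z_y+O(\varepsilon)$ in $L^2$, so it is transversal to the subspace. Hence $z+\eta$ solves Eq. (4) exactly when $\Phi_X=0$.

At such a point, differentiating $J'(z+\eta)$ along the curve shows that the Hessian splits into its restriction to the subspace and the number $\Phi_{XX}$. If $\Phi_{XX}\ge0$, then $L$ has exactly one negative eigenvalue. The solution then has one sign, since otherwise its positive and negative parts would give two negative directions. So it is fundamental, and it is degenerate precisely when $\Phi_{XX}=0$.

*Part (a).* In the strong trap $\Phi\to\frac43c^{3/2}/P(X)$, so
$$\frac{\Phi_X}{X}\to\frac{4\sqrt c\,a(X)}{XP(X)}\,[\ell(X)-\nu]$$
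with all derivatives. The prefactor is positive, including at $X=0$. The zero set of $\Phi_X/X$ is therefore an even graph $\nu=\nu_\varepsilon(X)$, which converges smoothly to $\ell(X)$.

Lemma 1 gives $\ell'/X\ge1$. So $\lambda$ increases with $|X|$ along the graph, and $\Phi_{XX}=-\Phi_{X\nu}\nu_\varepsilon'$ is positive for $X\ne0$ and zero at $X=0$. By Theorem 1, the graph consists of the bifurcation point and the initial part of the two asymmetric branches. Along it $X_c=X+O(\varepsilon)$, and
$$(\varepsilon N)^2\to\frac{16\,[\ell(X)+X^2]}{P(X)^2}=\frac{48}{G(X)} .$$
This is Eq. (5). Both sides are smooth and even, so the convergence also holds for their first derivatives divided by $X$.

For profile (3), $G=2\gamma A(1+AX^2)^{2\gamma-1}$. So $G'/X$ has the sign of $2\gamma-1$ everywhere.

For profile (2), put $\tau=\tanh^2X$. Then
$$G=2A(1+A\tau)(1-\tau)\Big[\sum_{j\ge0}\frac{\tau^j}{2j+1}\Big]^{-1}.$$
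Kaluza's theorem [18] states that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the constant term. The last factor, $1-\tau/3-\cdots$, is therefore concave. Hence $d^2\ln G/d\tau^2<0$, while
$$\frac{d\ln G}{d\tau}\Big|_{\tau=0}=A-\frac43,\qquad G\to0\quad(\tau\to1).$$
So $G'/X<0$ everywhere if $A<4/3$. If $A>4/3$, then $G$ rises to a single nondegenerate maximum and decreases afterward. The table follows from Eq. (5) and the stability criterion.

*Part (b).* In the weak trap,
$$\Phi=\frac43+\varepsilon\Big[\frac{2X^2+\pi^2/6}{\nu^4}+2A_1\nu\operatorname{sech}^4X\Big]+O(\varepsilon^2).$$
The same argument, applied to $\Phi_X/(\varepsilon X)$, identifies the asymmetric branches with a graph that converges smoothly to
$$\nu^5=\frac{X\coth X\,\cosh^4X}{2A_1}.$$
On this curve $\nu'(X)/X>0$, including at $X=0$. Since $N=\varepsilon\nu\,[4+O(\varepsilon)]/(1+A)$ with all derivatives, the bifurcation is direct. Setting $X=0$ gives Eq. (6).

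*Part (c).* The bifurcation point is unique, and $T\ne0$. By the implicit function theorem it depends smoothly on $\omega$. Since $Q\ne0$, Eq. (17) shows that $D$ is continuous on $0<\omega<\infty$. For $A>4/3$ it is positive at small $\omega$ and negative at large $\omega$, so it vanishes in between. $\square$

### G. Ground states: proof of Theorem 3

For bounded $P$, ground states exist at every $N$. This follows from $\int u^4dx\le N^{3/2}\|u'\|$ and the compact embedding of the energy space in $L^2\cap L^4$. For a ground state, put $e=H/N$ and $\chi=N^{-2}\int Pu^4dx$. Then
$$\lambda=-e+N\chi/2 .$$

Take ground states at $N_1<N_2$, and use a multiple of each as a trial function for the other. This gives $e_2<e_1$ and $\chi_2\ge\chi_1$, so $\lambda_2>\lambda_1$. By Theorem 1, the symmetry of the ground state therefore changes at a single value $N_g\le N_{\rm cr}$, and the ground state is unique below it. Also $N_g>0$, because Theorem 1(d) and continuity bound $N$ away from zero on the asymmetric branch.

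If $D<0$, the asymmetric states near $\lambda_{\rm cr}$ are unstable, so they are not ground states. As $N\downarrow N_g$, the value of $\lambda$ then stays in a compact subset of $(\lambda_{\rm cr},\infty)$. On that set $|X_c|$ has a positive lower bound, which proves the jump.

Now let $\omega\to\infty$ with $\mathcal N=\varepsilon N$ fixed. By Theorem 1(a) and (d), all fundamental states of this norm are among those constructed in Sec. IV F. On them,
$$\varepsilon^3H=\mathcal NX^2-\mathcal N^3P(X)^2/48+o(1),$$
which is the effective potential of Ref. [11]. Trial solitons realize the same limiting value at every $X$. Hence the centers of ground states accumulate only at global minimizers of this potential.

The point $X=0$ is the only minimizer when $\mathcal N^2<48\inf X^2/(P^2-1)$. The ground state is then even, since asymmetric states with $X\to0$ have $\mathcal N^2\to24/A$, which is at least this threshold. Above the threshold, $X=0$ is not a minimizer. This proves Eq. (7).

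Finally,
$$P^2-1=2AX^2+A\big(A-\tfrac43\big)X^4+O(X^6).$$
For $A>4/3$ the infimum in Eq. (7) is therefore below $1/(2A)$, so $N_g<N_{\rm cr}$ for large $\omega$. For $A<4/3$ and large $\omega$, Theorems 1(d) and 2(a) show that the asymmetric states with $N\le2N_{\rm cr}$ lie on an arc along which $N$ increases from $N_{\rm cr}$. So $N_g=N_{\rm cr}$, and the transition is continuous. $\square$

## V. Conclusion

For the competing single-well potentials considered here, the fundamental states break symmetry exactly once at every trap strength and modulation depth. The asymmetric pair exists precisely below one critical chemical potential and is unique there. The type of the bifurcation in terms of the norm is set by the two terms of opposite sign in Eq. (17). Bounded and unbounded pseudopotentials can each produce either type. For the bounded profile of Ref. [11] with $A>4/3$, tightening the trap turns the direct bifurcation into an inverted one, and the ground state then leaves the center by a jump.

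We have determined the sign of $D$ only in the limits covered by Theorem 2, and the strong-trap result leaves out the borderline values $A=4/3$ and $\gamma=1/2$. It remains open whether the tricritical trap strength is unique, and whether the parabolic profile gives an inverted bifurcation at every $\omega$. Excited states and the two-dimensional model are not covered by the present arguments.

## References

[1] R. K. Jackson and M. I. Weinstein, J. Stat. Phys. **116**, 881 (2004).

[2] E. Kirr, P. G. Kevrekidis, E. Shlizerman, and M. I. Weinstein, SIAM J. Math. Anal. **40**, 566 (2008).

[3] E. Kirr, P. G. Kevrekidis, and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[4] E. Kirr and V. Natarajan, arXiv:1811.05716.

[5] A. Sacchetti, Phys. Rev. Lett. **103**, 194101 (2009).

[6] S. Kumar, P. Li, L. Zeng, J. He, and B. A. Malomed, arXiv:2308.08278.

[7] D. Smets, J. Su, and M. Willem, Commun. Contemp. Math. **4**, 467 (2002).

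[8] X. Wang and B. Zeng, SIAM J. Math. Anal. **28**, 633 (1997).

[9] A. Ambrosetti, A. Malchiodi, and S. Secchi, Arch. Ration. Mech. Anal. **159**, 253 (2001).

[10] T.-C. Lin, J. Wei, and W. Yao, arXiv:1006.4671.

[11] D. A. Zezyulin, M. E. Lebedev, G. L. Alfimov, and B. A. Malomed, Phys. Rev. E **98**, 042209 (2018); arXiv:1810.02140.

[12] E. Yanagida, Arch. Ration. Mech. Anal. **115**, 257 (1991).

[13] N. Shioji and K. Watanabe, J. Differential Equations **255**, 4448 (2013).

[14] R. L. Frank and E. Lenzmann, Acta Math. **210**, 261 (2013).

[15] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986).

[16] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986); M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[17] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971); Arch. Ration. Mech. Anal. **52**, 161 (1973).

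[18] T. Kaluza, Math. Z. **28**, 161 (1928).
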